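\documentclass[11pt, reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title[A short proof of rigidity in the Schwarzschild manifold]{A short proof of rigidity for surfaces in the Schwarzschild manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the Chen--Zhang rigidity theorem for isometric surfaces with equal mean curvature in the Schwarzschild manifold. The main step is to add two divergences.
\end{abstract}

\maketitle

A basic problem in surface theory is to decide when the induced metric of a closed surface determines its position in the ambient space. For convex surfaces in Euclidean space, the answer goes back to 1927.

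\begin{theorem*}[Cohn-Vossen \cite{Cohn-Vossen}]
Any two isometric closed convex surfaces in $\R^3$ are congruent.
\end{theorem*}

Herglotz \cite{Herglotz} later proved this by an integral formula, and Guan and Shen \cite{Guan-Shen} carried his method over to space forms. This note concerns the Schwarzschild manifold $(M,g)$ of mass $m>0$,
\[
M=(2m,\infty)\times S^2,\qquad g=\bar V^{-2}dr^2+r^2dS^2,\qquad \bar V=\sqrt{1-\frac{2m}{r}},
\]
whose inner boundary $r=2m$ is the horizon. Here the metric alone does not determine a convex surface, as examples of Li and Wang \cite{Li-Wang} show. Chen and Zhang found that rigidity is restored if the mean curvature is also prescribed.

\begin{theorem}[Chen--Zhang \cite{Chen-Zhang}]\label{main}
Suppose that two closed strictly convex surfaces $\Sigma,\Sigma'\subset M$ enclose the horizon and are related by an isometry that preserves the mean curvature. If the unit normal $\nu$ of $\Sigma$ satisfies $\Ric(\nu,\nu)\le0$, then an isometry of $M$ carries $\Sigma$ onto $\Sigma'$.
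\end{theorem}

The proof in \cite{Chen-Zhang} differentiates a quasi-local mass. It depends on the openness theorem for isometric embeddings \cite{Li-Wang} and on the quasi-local Penrose inequality \cite{Lu-Miao}. Lu and Miao \cite{Lu-Miao2} obtained a more general result, for outer-minimizing hypersurfaces, from the equality case of the Riemannian Penrose inequality with corners.

The closest work to ours is that of Li, Miao and Wang \cite{Li-Miao-Wang}, who treat pairs of star-shaped hypersurfaces in a class of warped products by integration by parts. Let $V$, $u$, $h$ be the restriction of $\bar V$, the support function and the second fundamental form of $\Sigma$, and use primes for $\Sigma'$. In the present setting, the formula of \cite[Section 4]{Li-Miao-Wang} reduces to
\begin{equation}\label{sum}
\int_\Sigma (V'u+Vu')\,|h-h'|^2\,d\sigma=0 .
\end{equation}
This identity is theirs, and so is the idea of weighting the conformal field of one surface by the potential of the other. They reach it by a calculation of several pages. The curvature terms of both surfaces are expanded in the radial variable and rewritten as integrals between the radii of corresponding points. These are then integrated by parts against an auxiliary primitive, and the weight is chosen by solving an ODE.

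Our observation is that all of those steps can be avoided by separating the two halves of \eqref{sum}. Each half alone is the integral of a Wronskian of the two potentials, which changes sign when the surfaces are exchanged (Lemma \ref{formula}). The proof takes two divergences, and the Ricci curvature cancels between them, by the static equation, without ever being expanded. A first-contact argument (Lemma \ref{graph}) then supplies the star-shapedness that is assumed in \cite{Li-Miao-Wang}. Beyond basic differential geometry, no earlier result is used. We do not address the non-static spaces covered in \cite{Li-Miao-Wang}.

\medskip

All surfaces are smooth, closed, connected and embedded. A surface encloses the horizon if the two together bound a compact region $\Omega$, and then $\nu$ points out of $\Omega$. With $D$ the connection of $g$, we set $h(Y,Z)=g(D_Y\nu,Z)$ and $H=\operatorname{tr}h$. Convex means $h\ge0$, and strictly convex means $h>0$.

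In terms of radial arclength $s$ we have $g=ds^2+r^2dS^2$, with $r_s=\bar V$ and $r_{ss}=m/r^2$. Put $X=r\partial_s$ and $a=m/r^3$. The usual warped product formulas give
\begin{equation}\label{ambient}
DX=\bar V g,\qquad D\bar V=aX,\qquad \Ric=a\,(g-3\,ds^2).
\end{equation}
It follows that the scalar curvature vanishes, that $\Ric(X,\cdot)=-2\,d\bar V$, and that the static equation $D^2\bar V=\bar V\Ric$ holds.

Let $\Sigma$ be a surface with induced metric $\sigma=\langle\cdot,\cdot\rangle$, connection $\nabla$, Laplacian $\Delta$ and Gauss curvature $K$. We identify symmetric tensors with endomorphisms, and split three vectors into tangential and normal parts:
\[
X=T+u\nu,\qquad D\bar V=\nabla V+W\nu,\qquad \Ric(\nu)=\eta+N\nu .
\]
Thus $W=\nu(\bar V)$ and $N=\Ric(\nu,\nu)$. Splitting $DX=\bar Vg$ and the static equation in the same way gives \eqref{conf} and \eqref{static} below, while \eqref{GC} consists of the Gauss and Codazzi equations:
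\begin{align}
\nabla T&=V\sigma-uh, & \nabla u&=h(T),\label{conf}\\
\Delta V&=-VN-HW, & \nabla W&=h(\nabla V)+V\eta,\label{static}\\
K+N&=\det h=\tfrac12(H^2-|h|^2), & \dv h&=\nabla H+\eta.\label{GC}
\end{align}

\medskip

If $\Sigma'$ is isometric to $\Sigma$, we use the isometry to regard its quantities $V',W',u',h',\dots$ as defined on $\Sigma$. The following formula requires no convexity.

\begin{lemma}\label{formula}
If $\Sigma$ and $\Sigma'$ are isometric and $H=H'$, then
\[
\int_\Sigma V'u\,|h-h'|^2\,d\sigma=4\int_\Sigma (VW'-V'W)\,d\sigma .
\]
\end{lemma}

\begin{proof}
Let $Q=h-h'$, which is trace-free. Since $K=K'$ and $H=H'$, the equations \eqref{GC} for the two surfaces give
\[
\dv Q=\eta-\eta',\qquad
\langle Q,h\rangle=\tfrac12\left(|Q|^2+|h|^2-|h'|^2\right)=\tfrac12|Q|^2+N'-N .
\]
We have $\langle\eta,T\rangle+Nu=\Ric(X,\nu)=-2W$. Write $B=\langle\eta',T\rangle+N'u$ for the corresponding mixed expression. By \eqref{conf},
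\begin{equation}\label{first}
\dv\big(Q(T)\big)=\langle\eta-\eta',T\rangle-u\langle Q,h\rangle=-2W-B-\tfrac12u|Q|^2 .
\end{equation}
By \eqref{conf} for $\Sigma$ and \eqref{static} for $\Sigma'$,
\begin{equation}\label{second}
\begin{split}
\dv(W'T-u\nabla V')
&=h'(T,\nabla V')+V'\langle\eta',T\rangle+W'(2V-uH)\\
&\qquad-h(T,\nabla V')+u(V'N'+HW')\\
&=2VW'+V'B-Q(T,\nabla V').
\end{split}
\end{equation}
Multiply \eqref{first} by $V'$ and add \eqref{second}. The terms in $B$ cancel, and $Q(T,\nabla V')$ completes the divergence of $V'Q(T)$:
\[
\dv\big(V'Q(T)+W'T-u\nabla V'\big)=2(VW'-V'W)-\tfrac12V'u|Q|^2 .
\]
Now integrate over $\Sigma$.
\end{proof}

To use the formula we need the sign of the support function.

\begin{lemma}\label{graph}
Suppose that $\Sigma$ encloses the horizon and that $h>0$ at every point where $u=0$. Then $u>0$ everywhere, and the radial projection $\pi:\Sigma\to S^2$ is a diffeomorphism.
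\end{lemma}

\begin{proof}
For $\omega\in S^2$, the radial geodesic $\gamma$ in the direction $\omega$ starts in $\Omega$ and eventually leaves it. Let $p=(f(\omega),\omega)$ be its first point on $\Sigma$, and let $d$ be the signed distance to $\Sigma$, positive outside $\Omega$. If $\gamma$ were tangent to $\Sigma$ at $p$, then $d\circ\gamma$ would vanish there to first order, with second derivative $h(\dot\gamma,\dot\gamma)>0$. So $\gamma$ would lie outside $\Omega$ just before reaching $p$, which is impossible. Hence $\gamma$ exits $\Omega$ transversally at $p$, that is, $u(p)>0$.

By the implicit function theorem, $\Sigma$ is a smooth radial graph near $p$. By compactness of $\Sigma$, nearby rays do not meet $\Sigma$ before they reach this graph. Thus $f$ is smooth on $S^2$. Its graph is a closed surface contained in the connected surface $\Sigma$, so it is all of $\Sigma$.
\end{proof}

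\medskip

Theorem \ref{main} is contained in either case of the next statement. Case (i) drops the curvature assumption. Case (ii) drops the convexity of $\Sigma'$, and is the generalized version given in \cite[Theorem 3]{Chen-Zhang}.

\begin{theorem}\label{general}
Let $\Sigma,\Sigma'\subset M$ enclose the horizon, and let $\iota:\Sigma\to\Sigma'$ be an isometry that preserves the mean curvature. Assume that either
\begin{enumerate}
\item[(i)] $\Sigma$ and $\Sigma'$ are strictly convex, or
\item[(ii)] $\Sigma$ is convex and $\Ric(\nu,\nu)\le0$ on $\Sigma$.
\end{enumerate}
Then $\iota$ is the restriction of an isometry $(r,\omega)\mapsto(r,A\omega)$ of $M$, with $A\in O(3)$.
\end{theorem}

\begin{proof}
Lemma \ref{graph} applies to both surfaces. This is clear in case (i). In case (ii) we have $K=\det h-N\ge0$ and $H\ge0$, and $\Sigma'$ has the same $K$ and $H$. At a point of either surface where the support function vanishes, the normal is orthogonal to $X$. There \eqref{ambient} and \eqref{GC} show that the second fundamental form has determinant $K+a>0$. Its trace is nonnegative, so it is positive definite. Hence $u>0$ and $u'>0$ in both cases.

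Add the formula of Lemma \ref{formula} to the one with $\Sigma$ and $\Sigma'$ exchanged. The right-hand sides cancel and leave \eqref{sum}. Since $V'u+Vu'>0$, we obtain
\[
h=h'.
\]

As in \cite{Chen-Zhang}, we now read off the radius from the curvature. By \eqref{GC}, $N=N'$ and $\eta=\eta'$. The eigenvalues of $\Ric$ are $a$ and $-2a$, so $\Ric^2+a\Ric=2a^2g$. Evaluating on $\nu$ and on $\nu'$ shows that $a$ and $a'$ both solve
\[
2t^2-Nt-(N^2+|\eta|^2)=0 .
\]
The product of the roots is nonpositive, so at most one root is positive. Therefore $a=a'$, that is, $r=r'$.

Finally, let $\pi,\pi':\Sigma\to S^2$ be the radial projections of $\Sigma$ and $\iota(\Sigma)$, which are diffeomorphisms by Lemma \ref{graph}. Both pull $dS^2$ back to $r^{-2}(\sigma-V^{-2}dr^2)$. So $\pi'\circ\pi^{-1}$ is an isometry of the round sphere, hence an element $A\in O(3)$, and $\iota(r,\omega)=(r,A\omega)$ on $\Sigma$.
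\end{proof}

We close with a by-product of the method. The mass does not appear in the proof of Lemma \ref{formula}, so $\Sigma'$ may be taken in a Schwarzschild manifold of another mass $m'>0$. Under (i) or (ii), the argument above still gives $N=N'$ and $a=a'$. Thus $r=\lambda r'$ with $\lambda^3=m/m'$. Since $N=a(1-3u^2/r^2)$ and $W=au$, we get $u=\lambda u'$ and $W=\lambda W'$. As $\bar V$ is harmonic, $\int_\Sigma W\,d\sigma=4\pi m$, and likewise $\int_\Sigma W'\,d\sigma=4\pi m'$. Hence $\lambda^3=\lambda$ and $m=m'$. The metric and mean curvature of such a surface therefore determine the mass as well as the embedding.

\begin{thebibliography}{99}

\bibitem{Chen-Zhang} P.-N. Chen and X. Zhang, \textit{A rigidity theorem for surfaces in Schwarzschild manifold}, arXiv:1802.00887.

\bibitem{Cohn-Vossen} S. Cohn-Vossen, \textit{Zwei S\"atze \"uber die Starrheit der Eifl\"achen}, Nachr. Ges. Wiss. G\"ottingen (1927), 125--134.

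\bibitem{Guan-Shen} P. Guan and X. S. Shen, \textit{A rigidity theorem for hypersurfaces in higher dimensional space forms}, Contemp. Math. 644 (2015), 61--65.

\bibitem{Herglotz} G. Herglotz, \textit{\"Uber die Starrheit der Eifl\"achen}, Abh. Math. Sem. Hansischen Univ. 15 (1943), 127--129.

\bibitem{Li-Miao-Wang} C. Li, P. Miao and Z. Wang, \textit{Uniqueness of isometric immersions with the same mean curvature}, J. Funct. Anal. 276 (2019); arXiv:1802.04244.

\bibitem{Li-Wang} C. Li and Z. Wang, \textit{The Weyl problem in warped product space}, arXiv:1603.01350.

\bibitem{Lu-Miao} S. Lu and P. Miao, \textit{Minimal hypersurfaces and boundary behavior of compact manifolds with nonnegative scalar curvature}, arXiv:1703.08164.

\bibitem{Lu-Miao2} S. Lu and P. Miao, \textit{Rigidity of Riemannian Penrose inequality with corners and its implications}, J. Funct. Anal. 281 (2021), no. 10, 109231; arXiv:2010.07963.

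\end{thebibliography}
\end{document}
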